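\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tdlc}{t.d.l.c.\ }

\title[A short proof of the Addition Theorem]{A short proof of the Addition Theorem\\ in totally disconnected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a continuous endomorphism of a totally disconnected locally compact group $G$, and let $H$ be a closed $\phi$-invariant subgroup which is normal or compact. Giordano Bruno and Virili proved that
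$$h_{top}(\phi)=h_{top}(\phi\restriction_H)+h_{top}(\bar\phi)\,,$$
where $\bar\phi$ is the induced self-map of $G/H$, provided that $\phi H=H$ and $\ker(\phi)\leq H$. We derive this formula from an elementary identity between indices of subgroups. One argument covers the normal and the compact case, and it needs neither of the two additional hypotheses.
\end{abstract}

\subjclass[2020]{37B40, 22D05, 22D40, 54H11}
\keywords{Topological entropy, totally disconnected locally compact group, continuous endomorphism, Addition Theorem}

\maketitle

\section{Introduction}

The topological entropy $h_{top}$ goes back to Adler, Konheim and McAndrew \cite{AKM}, who worked with compact spaces. Bowen \cite{B} replaced compactness by a metric, and Hood \cite{hood} replaced the metric by a uniformity. Hood's definition, recalled in \S\ref{htop-sec}, assigns an entropy to each continuous endomorphism of a topological group and to the maps that it induces on suitable coset spaces. The following problem is posed in \cite[Question 1.1]{GBV}, and in \cite{DSV} for locally compact Abelian groups.

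\begin{question}\label{ATq}
Given a continuous endomorphism $\phi$ of a topological group $G$ and a closed $\phi$-invariant subgroup $H$, is $h_{top}(\phi)$ the sum of the entropies of $\phi\restriction_H$ and of the induced map $\bar\phi:G/H\to G/H$?
\end{question}

A positive answer is called an Addition Theorem. For compact metrizable groups and normal subgroups it is due to Yuzvinski \cite{Y}; see also \cite[Theorem 19]{B}. For totally disconnected locally compact (t.d.l.c.) groups, Giordano Bruno and Virili \cite[Theorem 1.2]{GBV} obtained it when $H$ is normal or compact, $\phi H=H$ and $\ker(\phi)\leq H$. Their upper bound for $h_{top}(\phi)$ rests on the Limit Free Formula, which expresses entropy through the subgroups $U_+$ of Willis \cite{W}, and on a resulting description of entropy by compact subgroups $M$ with $M\leq\phi M$.

Castellano and Giordano Bruno \cite{CGB} proved an Addition Theorem without such restrictions for locally linearly compact vector spaces, using a Limit Free Formula and a reduction to automorphisms. They record the unrestricted \tdlc case as open, even for Abelian groups. The theorem of \cite{GBV} is quoted with its restrictions in the recent paper \cite[Lemma 2.7]{LRS}, and we know of no work that removes them.

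\medskip
Here we give a short proof of that theorem, in the following stronger form. Write $\B(G)$ for the set of compact open subgroups of a \tdlc group $G$. A closed subgroup $H$ is \emph{neutral} if for each $U\in\B(G)$ there is an open subgroup $K$ with $H\leq K\subseteq UH$. Closed normal subgroups and compact subgroups are neutral (Lemma \ref{neutral}).

\begin{theorem}\label{AT}
Let $\phi$ be a continuous endomorphism of a \tdlc group $G$, and let $H$ be a closed subgroup with $\phi H\leq H$. If $H$ is normal or compact, or more generally neutral, then
\begin{equation}\tag{$*$}
h_{top}(\phi)=h_{top}(\phi\restriction_H)+h_{top}(\bar\phi)\,.
\end{equation}
\end{theorem}

\begin{corollary}
Topological entropy is additive over every closed invariant normal subgroup, for every continuous endomorphism of a \tdlc group.
\end{corollary}

The idea is to work with the index $d(A)=[A:A\cap\phi^{-1}A]$ of a subgroup $A$. The entropy of $\phi$ with respect to $A$ is at most $\log d(A)$, and it equals $\log d(A')$ for a suitable subgroup $A'$ of finite index in $A$ (Lemma \ref{cot}). On the other hand, Lemma \ref{glue} shows that
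\begin{equation}\label{key}
d(U\cap K)=d(U\cap H)\cdot d(K)\qquad\text{whenever}\quad H\leq K\subseteq (U\cap\phi^{-1}U)H\,.
\end{equation}
So we first choose $U$ such that $d(U\cap H)$ computes an entropy of $\phi\restriction_H$, and then a small $K$ such that $d(K)$ computes an entropy of $\bar\phi$. Now \eqref{key} gives the upper bound in $(*)$. The lower bound comes from the same lemma.

\medskip
Several ingredients are borrowed. The material of Section \ref{bg} and the index formulas of \S\ref{htop-sec} are essentially known (see \cite{DG,DSV} and \cite[Lemmas 2.2, 2.6, 2.10 and Proposition 3.4]{GBV}), and the passage from $A$ to $A'$ is the first step of Willis' tidying procedure \cite{W}. The lower bound is a variant of \cite[Lemmas 3.12 and 3.14]{GBV}. Choosing the data on the fibre first, and only then a small neighborhood in the base, is the strategy of Bowen's fibre inequality \cite[Theorem 17]{B}. Our contribution is the use of \eqref{key} in place of the Limit Free Formula. All the lemmas are proved below, and the only external result needed is van Dantzig's theorem \cite{vD}: in a \tdlc group $G$, every neighborhood of $1$ contains a member of $\B(G)$.

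\subsection*{Conventions and notation}
Topological groups are Hausdorff, and $0\in\N$. A subgroup $H$ is \emph{$\phi$-invariant} if $\phi H\leq H$. We write $G/H$ for the space of left cosets, and $\End(G)$ for the set of continuous endomorphisms of $G$. A product $AB$ of two subgroups is only a subset in general. Entropies take values in $[0,\infty]$.

\section{Background and preliminary results}\label{bg}

\subsection{T.d.l.c. groups and their quotients}\label{quot}

\begin{lemma}\label{neutral}
A closed subgroup $H$ of a \tdlc group $G$ is neutral if it is normal or compact.
\end{lemma}
\begin{proof}
Let $U\in\B(G)$. If $H$ is normal, take $K=UH$. If $H$ is compact, it meets only finitely many left cosets of $U$, so $N=\bigcap_{h\in H}hUh^{-1}$ is a finite intersection. Thus $N$ is an open subgroup of $U$ normalized by $H$, and we take $K=NH$.
\end{proof}

For a closed subgroup $H$ of a \tdlc group $G$, put
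$$\B(G,H)=\{K\leq G: K\text{ is open},\ H\leq K,\ K/H\text{ is compact}\}\,,$$
so that $\B(G,\{1\})=\B(G)$. If $K\in\B(G,H)$ and $L$ is an open subgroup with $H\leq L\leq K$, the left cosets of $L$ partition $K/H$ into open sets. Hence $[K:L]<\infty$ and $L\in\B(G,H)$. Moreover, an open subgroup $K$ with $H\leq K\subseteq UH$ for some $U\in\B(G)$ belongs to $\B(G,H)$, since $K/H$ is the image of the compact group $U\cap K$.

For an open subgroup $A$ of $G$, let
$$E_A=\{(xH,yH):x,y\in G,\ y^{-1}x\in A\}\,.$$
As in \cite[\S2.1]{GBV}, the \emph{left uniformity} of $G/H$ is generated by the sets $E_U$ with $U\in\B(G)$. For $K\in\B(G,H)$, the set $E_K$ is the equivalence relation of lying in the same left coset of $K$. We have $E_U\subseteq E_K$ if $U\leq K$, and $E_K\subseteq E_U$ if $K\subseteq UH$. So, when $H$ is neutral, the relations $E_K$ with $K\in\B(G,H)$ form a base of the left uniformity, and this uniformity induces the quotient topology.

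\subsection{Indices of subgroups}

Besides the multiplicativity of indices, we need two facts.

\begin{lemma}\label{index}
Let $B\leq A$ and $L$ be subgroups of a group $G$, and let $\phi$ be an endomorphism of $G$. Then:
\begin{enumerate}[\rm (1)]
\item $[A\cap L:B\cap L]\leq[A:B]$, with equality if $A\subseteq LB$;
\item $[\phi^{-1}A:\phi^{-1}B]\leq[A:B]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $x(B\cap L)\mapsto xB$ and $x\,\phi^{-1}B\mapsto\phi(x)B$ into $A/B$ are well defined and injective. If $A\subseteq LB$, each coset in $A/B$ has a representative in $A\cap L$, so the first map is onto.
\end{proof}

\subsection{Cotrajectories}

Fix an endomorphism $\phi$ of a group $G$. For $A\leq G$ and $n\in\N$, let
$$A_{-n}=A\cap\phi^{-1}A\cap\dots\cap\phi^{-n}A\qquad\text{and}\qquad d(A)=[A:A_{-1}]\,.$$
Directly from the definition,
$$(A\cap B)_{-n}=A_{-n}\cap B_{-n}\qquad\text{and}\qquad (A_{-n})_{-1}=A_{-n-1}=A\cap\phi^{-1}A_{-n}\,.$$
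If $H$ is $\phi$-invariant, then $H_{-n}=H$. Therefore $(A\cap H)_{-n}=A_{-n}\cap H$, and $H\leq A$ implies $H\leq A_{-n}$. Following the terminology of \cite{DGSV}, we call $A$ \emph{inert} if $d(A)<\infty$.

\begin{lemma}\label{cot}
If $A$ is inert, the limit
$$H_{top}(\phi,A)=\lim_{n\to\infty}\frac1n\log[A:A_{-n}]$$
exists, and:
\begin{enumerate}[\rm (1)]
\item $H_{top}(\phi,A)=\log d(A_{-m})\leq\log d(A)$ for all sufficiently large $m$;
\item $H_{top}(\phi,A)\leq H_{top}(\phi,B)$ for each inert subgroup $B$ of finite index in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{index},
$$d(A_{-n-1})=[A\cap\phi^{-1}A_{-n}:A\cap\phi^{-1}A_{-n-1}]\leq[A_{-n}:A_{-n-1}]=d(A_{-n})\,.$$
So the positive integers $d(A_{-n})$ are non-increasing, hence eventually constant. Since $[A:A_{-n}]=\prod_{i=0}^{n-1}d(A_{-i})$, the limit exists and (1) holds. For (2), note that $[A:A_{-n}]\leq[A:B_{-n}]=[A:B]\cdot[B:B_{-n}]$.
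\end{proof}

\section{Topological entropy in \tdlc groups}

\subsection{Entropy in uniform spaces}\label{htop-sec}

Let $f$ be a uniformly continuous self-map of a uniform space $X$. For an entourage $E$ and a non-empty compact set $C\subseteq X$, let $r_n(E,C)$ be the least size of a set $F\subseteq X$ with the following property: for each $x\in C$ there is $y\in F$ such that $(f^ix,f^iy)\in E$ for $0\leq i\leq n$. The entropy of Bowen and Hood is
$$h_{top}(f)=\sup_{E,\,C}\ \limsup_{n\to\infty}\frac1n\log r_n(E,C)\,.$$
It suffices to let $E$ run over a base of the uniformity.

\begin{proposition}\label{formulas}
Let $G$ be a \tdlc group, $\phi\in\End(G)$ and $H$ a closed $\phi$-invariant neutral subgroup. For $U\in\B(G)$ and $K\in\B(G,H)$, the subgroups $U$, $U\cap H$ and $K$ are inert, and
\begin{gather*}
h_{top}(\phi)=\sup_{U\in\B(G)}H_{top}(\phi,U)\,,\qquad
h_{top}(\phi\restriction_H)=\sup_{U\in\B(G)}H_{top}(\phi,U\cap H)\,,\\
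h_{top}(\bar\phi)=\sup_{K\in\B(G,H)}H_{top}(\phi,K)\,.
\end{gather*}
\end{proposition}
\begin{proof}
Let $K\in\B(G,H)$. Each $K_{-n}$ is open and contains $H$, so it has finite index in $K$, and $K$ is inert. The condition
$$(\bar\phi^i(xH),\bar\phi^i(yH))\in E_K\quad\text{for }0\leq i\leq n$$
says that $y^{-1}x\in K_{-n}$. In particular, $\bar\phi$ is uniformly continuous, and $r_n(E_K,C)$ is the number of sets $xK_{-n}/H$ that meet $C$. A compact set $C$ meets only a finite number $c$ of the sets $xK/H$. Thus $r_n(E_K,C)\leq c\,[K:K_{-n}]$, while $r_n(E_K,K/H)=[K:K_{-n}]$. This proves the formula for $\bar\phi$.

The case $H=\{1\}$ is the formula for $\phi$. Applying it to the \tdlc group $H$ gives the formula for $\phi\restriction_H$, by Lemma \ref{cot}(2): indeed, each $U\cap H$ belongs to $\B(H)$, and each member of $\B(H)$ contains some $U\cap H$, necessarily with finite index.
\end{proof}

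In \cite{GBV} entropy is computed from the decay of a left invariant measure of the sets $K_{-n}/H$. The result is the same, because $K/H$ is a disjoint union of $[K:K_{-n}]$ translates of $K_{-n}/H$.

\subsection{An index formula}

The next lemma involves no topology. Its equality case for $n=1$ is \eqref{key}.

\begin{lemma}\label{glue}
Let $\phi$ be an endomorphism of a group $G$, and let $H,U,K$ be subgroups with $\phi H\leq H\leq K\subseteq UH$. Then, for every $n\in\N$,
$$[U\cap K:(U\cap K)_{-n}]\ \geq\ [U\cap H:(U\cap H)_{-n}]\cdot[K:K_{-n}]\,,$$
and equality holds if $K\subseteq U_{-n}H$.
\end{lemma}
\begin{proof}
Put $A=U\cap K_{-n}$ and $B=U_{-n}\cap K_{-n}=(U\cap K)_{-n}$. The left-hand side is $[U\cap K:A]\cdot[A:B]$. Since $H\leq K_{-n}$, we have $K\subseteq UK_{-n}$, and two applications of Lemma \ref{index}(1) give
\begin{gather*}
[U\cap K:A]=[K:K_{-n}]\,,\\
[A:B]\geq[A\cap H:B\cap H]=[U\cap H:(U\cap H)_{-n}]\,.
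\end{gather*}
Suppose that $K\subseteq U_{-n}H$; taking inverses, $K\subseteq HU_{-n}$. Each $a\in A$ can then be written as $a=hu$ with $h\in H$ and $u\in U_{-n}$. Here $u=h^{-1}a\in K_{-n}$, so $u\in B$. Thus $A\subseteq HB$, and the last inequality is an equality by Lemma \ref{index}(1).
\end{proof}

\subsection{Proof of the Addition Theorem}

We show that additivity already holds before taking suprema, as soon as $K$ is small enough in terms of $U$.

\begin{proposition}\label{local}
Let $G$, $\phi$ and $H$ be as in Proposition \ref{formulas}, and let $U\in\B(G)$. There is $V\in\B(G)$ such that every open subgroup $K$ with $H\leq K\subseteq VH$ satisfies
$$H_{top}(\phi,U\cap K)=H_{top}(\phi,U\cap H)+H_{top}(\phi,K)\,.$$
\end{proposition}
\begin{proof}
By Lemma \ref{cot}(1) for $U\cap H$, there is $m$ such that $U'=U_{-m}$ satisfies
$$\log d(U'\cap H)=H_{top}(\phi,U\cap H)\,.$$
Set $V=(U')_{-1}$, and let $K$ be as in the statement, so that $K\in\B(G,H)$. Since $K\subseteq UH$, Lemma \ref{glue} applies to $U$ and $K$. Taking logarithms, dividing by $n$ and letting $n\to\infty$ gives the inequality $\geq$.

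By Lemma \ref{cot}(1) for $K$, there is $l$ such that $K'=K_{-l}$ satisfies
$$\log d(K')=H_{top}(\phi,K)\,.$$
As $H\leq K'\leq K\subseteq(U')_{-1}H$, the equality case of Lemma \ref{glue} applies to $U'$ and $K'$ with $n=1$. Also, $U'\cap K'$ is an open subgroup of $U\cap K\in\B(G)$. By Lemma \ref{cot}(2,1), therefore,
\begin{align*}
H_{top}(\phi,U\cap K)&\leq H_{top}(\phi,U'\cap K')\leq\log d(U'\cap K')\\
&=\log d(U'\cap H)+\log d(K')=H_{top}(\phi,U\cap H)+H_{top}(\phi,K)\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{AT}]
By Lemma \ref{neutral}, $H$ is neutral in all cases. Let $U\in\B(G)$ and $L\in\B(G,H)$, and take $V$ as in Proposition \ref{local}. Choose an open subgroup $K$ with $H\leq K\subseteq VH$; after intersecting it with $L$, we may assume $K\leq L$. Lemma \ref{cot}(2) and Propositions \ref{formulas} and \ref{local} give
\begin{align*}
H_{top}(\phi,U)\leq H_{top}(\phi,U\cap K)&=H_{top}(\phi,U\cap H)+H_{top}(\phi,K)\\
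&\leq h_{top}(\phi\restriction_H)+h_{top}(\bar\phi)
\end{align*}
and
\begin{align*}
H_{top}(\phi,U\cap H)+H_{top}(\phi,L)&\leq H_{top}(\phi,U\cap H)+H_{top}(\phi,K)\\
&=H_{top}(\phi,U\cap K)\leq h_{top}(\phi)\,.
\end{align*}
Taking suprema over $U$ and $L$, we obtain the two inequalities in $(*)$.
\end{proof}

We end with two remarks on the hypotheses, which play no part in the proof.

\begin{remark}
In Proposition \ref{local} one cannot simply take $K=UH$, even when $H$ is normal. Let $F$ be a non-trivial finite Abelian group, $\phi$ the left shift of $G=F^{\N}$, $H$ the subgroup of constant sequences and $U=\{x:x_0=0\}$. Then $U\cap H=\{0\}$ and $UH=G$ both contribute $0$, whereas $H_{top}(\phi,U)=\log|F|$. The proof above uses instead $V=U_{-1}$, and $K=VH=\{x:x_0=x_1\}$ has $H_{top}(\phi,K)=\log|F|$.
\end{remark}

\begin{remark}
Neutrality is exactly the condition under which the sets $E_U$, for $U\in\B(G)$, define a uniformity inducing the quotient topology of $G/H$. One implication was seen in \S\ref{quot}. For the other, the $E_W$-neighborhood of the point $H$ is $HWH/H$. So compatibility with the quotient topology provides, for each $U\in\B(G)$, some $W\in\B(G)$ with $HW\subseteq UH$. This is the usual definition of a neutral subgroup \cite{RD}. The set $S=\{g\in G:Hg\subseteq UH\}$ contains $1$, lies in $UH$, and satisfies $HS\subseteq S$. It also satisfies $WS\subseteq S$, because $HWg\subseteq UHg\subseteq UH$ for $g\in S$. Hence the open subgroup generated by $H$ and $W$ lies in $UH$.

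Theorem \ref{AT} thus answers Question \ref{ATq} for \tdlc groups whenever $G/H$ carries a left uniformity compatible with its topology.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKM} R. L. Adler, A. G. Konheim, M. H. McAndrew, \emph{Topological entropy}, Trans. Amer. Math. Soc. 114 (1965), 309--319.

\bibitem{B} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{CGB} I. Castellano, A. Giordano Bruno, \emph{Topological entropy for locally linearly compact vector spaces}, Topology Appl. 252 (2019), 112--144.

\bibitem{vD} D. van Dantzig, \emph{Zur topologischen Algebra. III. Brouwersche und Cantorsche Gruppen}, Compositio Math. 3 (1936), 408--426.

\bibitem{DG} D. Dikranjan, A. Giordano Bruno, \emph{Topological entropy and algebraic entropy for group endomorphisms}, arXiv:1308.4019.

\bibitem{DGSV} D. Dikranjan, A. Giordano Bruno, L. Salce, S. Virili, \emph{Intrinsic algebraic entropy}, J. Pure Appl. Algebra 219 (2015), 2933--2961.

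\bibitem{DSV} D. Dikranjan, M. Sanchis, S. Virili, \emph{New and old facts about entropy in uniform spaces and topological groups}, Topology Appl. 159 (2012), 1916--1942.

\bibitem{GBV} A. Giordano Bruno, S. Virili, \emph{Topological entropy in totally disconnected locally compact groups}, Ergodic Theory Dynam. Systems 37 (2017), 2163--2186; arXiv:1507.08469.

\bibitem{hood} B. M. Hood, \emph{Topological entropy and uniform spaces}, J. London Math. Soc. (2) 8 (1974), 633--641.

\bibitem{LRS} S. L'Innocente, F. G. Russo, I. Svampa, \emph{A dynamical approach to Schur's Theorem}, arXiv:2605.04121.

\bibitem{RD} W. Roelcke, S. Dierolf, \emph{Uniform structures on topological groups and their quotients}, McGraw-Hill, New York, 1981.

\bibitem{W} G. A. Willis, \emph{The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups}, Math. Ann. 361 (2015), 403--442.

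\bibitem{Y} S. A. Yuzvinski, \emph{Metric properties of endomorphisms of compact groups}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 1295--1328.

\end{thebibliography}

\end{document}
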